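\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\co}{c_{\mathrm o}^*}
\newcommand{\K}{\mathscr K}
\newcommand{\V}{\mathscr V}
\newcommand{\Lone}{\mathscr L_1}

\begin{document}

\title{Conditional expectations and arithmetic mean closed ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Majorization, operator ideals, conditional expectations, Schur-Horn theorem}
\subjclass{Primary: 47L20, 46L10}

\begin{abstract}
Kaftal and Weiss proved in \textit{Majorization and arithmetic mean ideals} that an ideal of $B(H)$ is arithmetic mean closed precisely when it is invariant under the expectation onto the diagonal. We compute the image of every ideal under every trace preserving conditional expectation of $B(H)$, and determine exactly which expectations can replace the diagonal in their theorem. We solve both problems also for subalgebras of uniform infinite index in type II factors, by proving for these subalgebras an exact Schur-Horn theorem that allows unbounded operators.
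\end{abstract}

\maketitle

\section{Introduction}

A two-sided ideal of $B(H)$ is determined by the singular number sequences of its elements (Calkin \cite{Ca}). The ideals for which this set of sequences is hereditary under majorization are the \emph{arithmetic mean closed} (am-closed) ideals, introduced by Dykema, Figiel, Weiss and Wodzicki \cite{DFWW} in their work on commutators. Kaftal and Weiss \cite[Corollary 4.4, Theorem 4.5]{KW} characterized them by means of the conditional expectation $E$ onto the diagonal algebra $\mathscr D$. For every ideal $I$, with am-closure $I^-$,
\begin{equation}\label{e:KW}
E(I)=I^-\cap\mathscr D,\qquad\text{and}\qquad E(I)\subset I\ \Leftrightarrow\ I=I^-.
\end{equation}
Their proof rests on their infinite dimensional Schur-Horn theorem \cite{KW10}.

Every trace preserving conditional expectation leaves the am-closed ideals invariant (for block diagonal algebras see Loreaux and Weiss \cite{LW}). Let us say that an expectation \emph{detects am-closure} if it leaves no other ideal invariant. The commutative form of this notion is due to Mekler \cite{Me}, who speaks of verifying $\sigma$-algebras on $[0,1]$ and classifies them among those with an independent complement. For matrices, Massey \cite{Ma} studied the expectations of a unitary orbit by means of Klyachko's inequalities, and Li, Poon and Wang \cite{LPW} studied the ranks and spectra compatible with a given partial trace.

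In type II factors the Schur-Horn problem for masas was posed by Arveson and Kadison \cite{AK}. Approximate solutions are due to Argerami and Massey \cite{AM1,AM2}. Ravichandran \cite{Ra} gave an exact solution for bounded operators and masas of II$_1$ factors, with versions for II$_\infty$ factors. For subalgebras of \emph{uniform infinite index}, a class that contains the masas and the irreducible subfactors of infinite index, Popa \cite{Po19} obtained asymptotic results. Recently Bisch and C\'aceres \cite{BC} proved that every positive contraction in a subfactor of uniform infinite index of a II$_1$ factor is exactly the expectation of a projection.

Our aim is to find how far \eqref{e:KW} extends, in $B(H)$ and in type II factors. Section \ref{S:2} fixes the notation. In particular, the range of an expectation of $B(H)$ is a direct sum of type I factors of sizes $d_k\le\infty$ and multiplicities $m_k<\infty$.

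In Section \ref{S:3} we introduce a layered form of majorization and use it to compute $E(I)$ for every expectation $E$ and every ideal $I$ of $B(H)$ (Theorem \ref{T:lift}, Corollary \ref{C:image}). The first half of \eqref{e:KW} holds for all ideals if and only if $\sup_k d_k/m_k<\infty$ (Corollary \ref{C:formula}).

Section \ref{S:4} contains the main result (Theorem \ref{T:main}). An expectation of $B(H)$ detects am-closure if and only if all its nonzero invariant ideals contain the trace class. This happens if and only if, for some $n$, the $n$-th iterate of the function
\[
r\mapsto\sum_{k:\,m_k\le t}m_k\min(d_k,rm_k),
\]
evaluated at $r=1$, grows at least linearly in $t$. The theorem of Kaftal and Weiss is the case $d_k=m_k=1$, and our proof does not use it.

In Section \ref{S:5} we prove an exact Schur-Horn theorem for every subalgebra of uniform infinite index of a type II factor (Theorem \ref{T:SH}). It contains both Ravichandran's II$_1$ theorem and the theorem of Bisch and C\'aceres. The subalgebra need be neither abelian nor a factor, the spectral distribution is arbitrary, and the operators may be unbounded.

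In Section \ref{S:6} we deduce the first half of \eqref{e:KW} for all these subalgebras, and find exactly which of them satisfy the second half (Theorem \ref{T:II}). For an irreducible II$_1$ subfactor the invariant ideals are all the ideals if the index is finite, and the am-closed ones if it is infinite (Corollary \ref{C:subfactor}).

\section{Background and Notations}\label{S:2}

For sequences we keep the notation of \cite{KW}. Thus $\co$ is the cone of nonincreasing null sequences, and $\xi\prec\eta$ means that $\sum_{i\le n}\xi_i\le\sum_{i\le n}\eta_i$ for all $n$. Truncations and ampliations are given by $\xi^{(r)}_i=\xi_{r+i}$ and $(D_m\xi)_i=\xi_{\lceil i/m\rceil}$.

The space $H$ is separable and infinite dimensional, and ideals of $B(H)$ are proper. The characteristic set $\Sigma(I)=\{s(X)\mid X\in I\}$ of an ideal $I$ is a hereditary cone in $\co$, invariant under ampliations. The am-closure $I^-$ is defined by
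\[
\Sigma(I^-)=\{\xi\in\co\mid\xi\prec\eta\text{ for some }\eta\in\Sigma(I)\}.
\]
The am-closure of the finite rank ideal $F$ is the trace class $\Lone$, so every nonzero am-closed ideal contains $\Lone$.

By an \emph{expectation} we mean a normal trace preserving conditional expectation $E$ onto a unital von Neumann subalgebra $N$. An ideal is \emph{invariant} if $E(I)\subset I$. In $B(H)$ the algebra $N$ is generated by its finite rank projections, so
\[
H=\bigoplus_kH_k\otimes\mathbb C^{m_k},\qquad N=\bigoplus_kB(H_k)\otimes1,\qquad d_k:=\dim H_k\le\infty,\quad m_k<\infty.
\]
Write $Y=\bigoplus_kY_k\otimes1$ for $Y\in N$. The map $E$ compresses to each summand and then applies the normalized partial trace. Explicitly, if $V_k$ and $W_k$ are the $d_k\times m_k$ coefficient matrices of the $k$-th components of $v,w\in H$, then
\begin{equation}\label{e:rankone}
E(vw^*)_k=m_k^{-1}V_kW_k^*.
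\end{equation}
Consequently
\begin{equation}\label{e:rank}
\rank E(X)_k\le\min(d_k,\,m_k\rank X),\qquad\|E(X)_k\|\le\|X\|_1/m_k.
\end{equation}
As $E$ is contractive for the operator norm and for the trace norm, $s(E(X))\prec s(X)$. Hence $E(I)\subset I^-\cap N$.

Now let $M$ be a type II factor with faithful normal semifinite trace $\tau$. We refer to \cite{FK,DPS} for the generalized singular numbers $\mu_t(x)$ and for the standard facts that follow. The role of the compact operators is played by the Banach space
\[
\K(M)=\{x\in L^1(M)+M\mid\mu_t(x)\to0\text{ as }t\to\infty\},\qquad\|x\|_\K=\int_0^1\mu_t(x)\,dt.
\]
It equals $L^1(M)$ when $M$ is finite. Here $w\prec x$ means that $\int_0^t\mu(w)\le\int_0^t\mu(x)$ for all $t$. For positive $w\in\K(M)$ and $u>0$ set
\[
\lambda_w(u)=\tau\big(1_{(u,\infty)}(w)\big),\qquad G_w(u)=\tau\big((w-u)_+\big)=\int_u^\infty\lambda_w(v)\,dv.
\]
The function $G_w$ is finite and convex, $G_w(0+)=\tau(w)$ and $G_w(\infty)=0$. For positive operators, $w\prec x$ if and only if $G_w\le G_x$.

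An \emph{ideal} is now a linear subspace $I\subset\K(M)$ such that $x\in I$ and $\mu(w)\le\mu(x)$ imply $w\in I$. No norm is assumed. Ideals are dilation invariant: if $x\in I$ and $\mu_{Ct}(w)\le\mu_t(x)$ for some $C\ge1$ and all $t$, then $w\in I$. The am-closure is the ideal $I^-=\{w\mid w\prec x\text{ for some }x\in I\}$. An expectation $E\colon M\to N$ extends to a faithful positive map of $\K(M)$ onto $\K(N)$, and $E(x)\prec x$.

\begin{definition}\label{D:uii}
The range $N$ of an expectation $E$ of $M$ has \emph{uniform infinite index} if, for every nonzero projection $q\in N$ of finite trace, there is a net of unitaries $u_\iota\in qMq$ such that $\|E(au_\iota b)\|_2\to0$ for all $a,b\in qMq$.
\end{definition}

By Popa's intertwining theorem \cite[Theorem 2.1, Corollary 2.3]{Po06}, this says that no corner of $qMq$ embeds into $qNq$ inside $qMq$. For a II$_1$ factor it suffices to take $q=1$, and we recover the notion of \cite{Po19}. The condition holds when $N$ is abelian, and when $N$ is an irreducible II$_1$ subfactor of infinite index.

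We also need two facts on Banach spaces.

\begin{theorem}\label{T:Banach}
Let $\Omega$ be a nonempty closed convex subset of a real Banach space.
\begin{itemize}
\item[(i)] (Grothendieck, see \cite[Chapter XIII]{Di}.) If for every $\varepsilon>0$ the set $\Omega$ lies within distance $\varepsilon$ of some weakly compact set, then $\Omega$ is weakly compact.
\item[(ii)] (Lindenstrauss \cite{Li}, Troyanski \cite{Tr}.) If $\Omega$ is weakly compact, it has a strongly exposed point $z$. That is, some continuous linear functional $f$ attains its maximum over $\Omega$ at $z$, and $z_n\in\Omega$, $f(z_n)\to f(z)$ imply $\|z_n-z\|\to0$.
\end{itemize}
\end{theorem}

\section{Layered majorization}\label{S:3}

In this section and the next, $E$ is an arbitrary expectation of $B(H)$. By \eqref{e:rank}, an operator of rank $r$ accounts for at most $rm_k$ eigenvalues in the $k$-th summand. This suggests the following relation.

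\begin{definition}
Let $Y\in N$ be positive and compact, and put $y_{k,i}=s_i(Y_k)$. For an integer $r\ge0$, let $s^{[r]}(Y)\in\co$ be the monotone rearrangement of the numbers $y_{k,i}$ with $i>rm_k$, each repeated $m_k$ times. For $\eta\in\co$ we write $Y\prec_N\eta$ if
\[
s^{[r]}(Y)\prec\eta^{(r)}\qquad\text{for every }r\ge0.
\]
\end{definition}

For $N=\mathscr D$ this means $s(Y)\prec\eta$, and for $N=B(H)$ it means $s(Y)\le\eta$.

We shall use majorization through the inequality
\begin{equation}\label{e:level}
\sum_{\xi_i\ge u}\xi_i\le2\sum_{\eta_j>u/2}\eta_j\qquad(\xi\prec\eta,\ u>0).
\end{equation}
To see it, let the sum $\sigma$ on the left have $n$ terms. Then $nu\le\sigma$, so
$\sigma\le\sum_{j\le n}\eta_j\le\sum_{\eta_j>u/2}\eta_j+\sigma/2$.

The next lemma is proved by a variant of the first fit rule of bin packing.

\begin{lemma}\label{L:pack}
Let $Y\prec_N\eta$. To each pair $(k,i)$ with $y_{k,i}>0$ attach $m_k$ items of size $y_{k,i}$. The items can be distributed among bins $n=1,2,\ldots$ so that
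\begin{itemize}
\item[(i)] the total size of the items in bin $n$ is at most $4(D_2\eta)_n$;
\item[(ii)] for each $k$, each bin contains items of at most $m_k$ pairs $(k,i)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $Y$ is compact, we can list the pairs in order of nonincreasing size, with $(k,i)$ before $(k,i+1)$. We place the items in this order, those of one pair consecutively. Give bin $n$ the capacity $c_n=2(D_2\eta)_n$. Call it \emph{open} while its load is less than $c_n$, and \emph{closed} otherwise. Bin $n$ is \emph{available} to an item of $(k,i)$ if
\begin{itemize}
\item it is open and $c_n\ge y_{k,i}$, and
\item it contains items of fewer than $m_k$ pairs $(k,i')$ with $i'\ne i$.
\end{itemize}
Put each item in the first available bin. Then (ii) holds, and no load exceeds $2c_n$, which is (i). We must show that there always is an available bin.

A bin that receives an item of some pair remains the first available bin for that pair until it closes. So at any moment each pair has items in at most one open bin. It follows that
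\begin{equation}\label{e:refuse}
\begin{gathered}
\text{if $r$ open bins of capacity at least $y_{k,i}$ are unavailable}\\
\text{to an item of $(k,i)$, then $i>rm_k$.}
\end{gathered}
\end{equation}
Indeed, these bins together contain items of $rm_k$ distinct pairs $(k,i')$ with $i'<i$.

Suppose that an item of size $u$ finds no available bin, and consider the state of the bins at that moment. Let $b$ be the number of indices $j$ with $2\eta_j\ge u$. The bins of capacity at least $u$ are then $1,\ldots,2b$. Let $r$ be the largest integer in $[0,b]$ such that at least $r$ of the bins $1,\ldots,2r$ are open.

By \eqref{e:refuse}, the size of the rejected item is one of the terms of $s^{[r]}(Y)$. The same is true of every item already placed in a bin $n>2r$. For when it was placed, it passed over these $r$ bins, which were open and have capacity at least $c_n$. All these items have size at least $u$.

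Let $r<j\le b$. By the maximality of $r$, fewer than $j-r$ of the $2(j-r)$ bins $2r+1,\ldots,2j$ are open. So the $(j-r)$-th closed bin after bin $2r$ has index at most $2j$, and its load is at least $c_{2j}=2\eta_j$. Therefore the terms of $s^{[r]}(Y)$ that are at least $u$ have sum at least
\[
u+2\sum_{r<j\le b}\eta_j.
\]
This contradicts \eqref{e:level} applied to $s^{[r]}(Y)\prec\eta^{(r)}$.
\end{proof}

\begin{theorem}\label{T:lift}
Let $Y\in N$ be positive and compact.
\begin{itemize}
\item[(i)] If $Y=E(X)$ with $X$ positive and compact, then $Y\prec_Ns(X)$.
\item[(ii)] If $Y\prec_N\eta$, then $Y=E(X)$ for some positive $X$ with $s(X)\le4D_2\eta$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Write $X=X'+X''$ with positive summands, $\rank X'\le r$ and $s(X'')=s(X)^{(r)}$. By \eqref{e:rank} and Weyl's inequality, $y_{k,\,rm_k+i}\le s_i(E(X'')_k)$. Hence $s^{[r]}(Y)\le s(E(X''))\prec s(X)^{(r)}$.

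(ii) Distribute the items as in Lemma \ref{L:pack}, and let $w_{k,i,n}$ be the total size of the items of $(k,i)$ in bin $n$. For each $k$, form the bipartite graph that joins $i$ to $n$ when $w_{k,i,n}>0$. All its degrees are at most $m_k$. By K\"onig's edge coloring theorem, which extends to infinite graphs by compactness, its edges have colors $\chi_k(i,n)\in\{1,\ldots,m_k\}$ such that edges with a common vertex have different colors.

Let $e_{k,i}$ be orthonormal eigenvectors of $Y_k$ for the nonzero $y_{k,i}$. Let $\{f_{k,j}\}_j$ be an orthonormal basis of $\mathbb C^{m_k}$. Set
\[
v_n=\sum_{k,i}\sqrt{w_{k,i,n}}\;e_{k,i}\otimes f_{k,\chi_k(i,n)},\qquad X=\sum_nv_nv_n^*.
\]
Since the colors at each vertex $i$ are distinct, the $v_n$ are mutually orthogonal. Also $\|v_n\|^2\le4(D_2\eta)_n$, so $s(X)\le4D_2\eta$. Since the colors at each vertex $n$ are distinct, \eqref{e:rankone} gives
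\[
E(v_nv_n^*)_k=m_k^{-1}\sum_iw_{k,i,n}\,e_{k,i}e_{k,i}^*.
\]
Finally $\sum_nw_{k,i,n}=m_ky_{k,i}$, so $E(X)=Y$.
\end{proof}

\begin{corollary}\label{C:image}
Let $I$ be an ideal. A positive compact $Y\in N$ lies in $E(I)$ if and only if $Y\prec_N\eta$ for some $\eta\in\Sigma(I)$. These operators span $E(I)$.
\end{corollary}

\begin{proof}
If $Y=E(X)$ with $X\in I$, then $Y\le E((\operatorname{Re}X)_+)$. So $Y\prec_Ns((\operatorname{Re}X)_+)$ by Theorem \ref{T:lift}(i). The converse is Theorem \ref{T:lift}(ii). The last claim holds because $I$ is spanned by its positive elements.
\end{proof}

\begin{corollary}\label{C:formula}
The following are equivalent.
\begin{itemize}
\item[(i)] $E(I)=I^-\cap N$ for every ideal $I$.
\item[(ii)] $E(F)=\Lone\cap N$.
\item[(iii)] $\sup_kd_k/m_k<\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) $\Rightarrow$ (ii) Take $I=F$.

(ii) $\Rightarrow$ (iii) Choose $Y\in\Lone\cap N$ with every $Y_k$ injective. If $Y=E(X)$ with $X\in F$, then $d_k\le m_k\rank X$ by \eqref{e:rank}.

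(iii) $\Rightarrow$ (i) Let $d_k\le Rm_k$ with $R\in\mathbb N$. Let $Y\in N$ be positive with $s(Y)\prec\eta\in\Sigma(I)$. For $r\ge R$ we have $s^{[r]}(Y)=0$. For $r<R$ we have $s^{[r]}(Y)\prec\eta\le(D_R\eta)^{(r)}$. Thus $Y\prec_ND_R\eta$, and $Y\in E(I)$. Such operators span $I^-\cap N$.
\end{proof}

\section{Characterization of am-closed ideals of $B(H)$}\label{S:4}

An invariant ideal is stable under repeated applications of $E$, with changes of basis in between. For this reason the criterion for detecting am-closure involves an iteration.

\begin{definition}\label{D:rho}
Let $t_0=\min_km_k$. For $t\ge t_0$ and $r\in\mathbb N\cup\{\infty\}$ set
\[
\phi_t(r)=\sum_{k:\,m_k\le t}m_k\min(d_k,rm_k)\in\mathbb N\cup\{\infty\},
\]
and define $\rho_0(t)=1$ and $\rho_{n+1}(t)=\phi_t(\rho_n(t))$.
\end{definition}

The function $\phi_t$ is nondecreasing, and $\phi_t(Cr)\le C\phi_t(r)$ for $C\in\mathbb N$. Since $\rho_1(t)\ge1$, the numbers $\rho_n(t)$ are nondecreasing in $n$.

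It is convenient to record a sequence by its masses at dyadic scales. Let $\V(I)$ be the set of nonnegative sequences $\alpha=\langle\alpha_l\rangle_{l\ge0}$ such that, for some $\zeta\in\Sigma(I)$,
\[
\alpha_l\le2^l\zeta_{2^l}\qquad\text{for all }l.
\]
This is a hereditary convex cone. It is invariant under the right shift, as one sees by replacing $\zeta$ with $D_2\zeta$. If $\xi\in\co$ and $\xi_{2^l}\le\zeta_{2^l}$ for all $l$, then $\xi\le D_2\zeta$. Hence
\begin{equation}\label{e:dyadic}
\xi\in\Sigma(I)\quad\Leftrightarrow\quad\langle2^l\xi_{2^l}\rangle\in\V(I).
\end{equation}

Call a pair of integers $(g,l)$ with $0\le g\le l$ \emph{admissible} if there is a projection $Q\in N$ with
\begin{equation}\label{e:adm}
2^l\le\Tr Q\le2^{l+2},\qquad\rank Q_k\le2^{g+1}m_k\quad\text{for all }k.
\end{equation}
In that case $(g',l)$ is admissible for all $g\le g'\le l$. The next lemma says that in an invariant ideal, mass may be moved along admissible pairs.

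\begin{lemma}\label{L:move}
Let $I$ be invariant. Let the numbers $w_{g,l}\ge0$ vanish unless $(g,l)$ is admissible, and set $\beta_g=\sum_lw_{g,l}$ and $\alpha_l=\sum_gw_{g,l}$. If $\beta\in\V(I)$, then $\alpha\in\V(I)$.
\end{lemma}

\begin{proof}
Let $\beta_g\le2^g\zeta_{2^g}$ with $\zeta\in\Sigma(I)$. For each $l$ with $\alpha_l>0$, let $g(l)$ be the least $g$ for which $(g,l)$ is admissible. Let $Q^l$ satisfy \eqref{e:adm} for $g=g(l)$. Only the ranks of the $Q^l_k$ matter, so we may assume that each $Q^l_k$ projects onto an initial segment of a fixed orthonormal basis of $H_k$.

Fix $r\ge0$, and let $G\ge0$ be the least integer with $2^{G+1}>r$. Put
\[
\Lambda=\{l\mid\alpha_l>0,\ g(l)\ge G\},\qquad\omega=(D_4\zeta)^{(r)},\qquad S(n)=\sum_{i\le n}\omega_i.
\]
If $g\ge G$ and $2^{g-1}<i\le2^g$, then $r+i\le4\cdot2^g$, so $\omega_i\ge\zeta_{2^g}$. Therefore
\begin{equation}\label{e:mass}
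\sum_{l\in\Lambda,\ l\le L}\alpha_l\le\sum_{G\le g\le L}\beta_g\le2S(2^L)\qquad\text{for every }L\ge0.
\end{equation}
The case $r=0$ shows that $2^{-l}\alpha_l\to0$. So the entrywise supremum
\[
Y=\sup_l2^{-l}\alpha_lQ^l
\]
of these diagonal operators is a positive compact element of $N$. The diagonal of each $Y_k$ is nonincreasing.

A nonzero entry $y_{k,i}$ equals $2^{-l}\alpha_l$ for some $l$ with $\rank Q^l_k\ge i$. If $i>rm_k$, this forces $2^{g(l)+1}>r$, that is, $l\in\Lambda$. So the nonzero terms of $s^{[r]}(Y)$ are drawn from the list in which each $2^{-l}\alpha_l$ with $l\in\Lambda$ appears $2^{l+2}$ times. Let $2^L\le n<2^{L+1}$. By \eqref{e:mass} and the monotonicity of $S(n)/n$, any $n$ terms of this list have sum at most
\[
4\sum_{l\in\Lambda,\ l\le L}\alpha_l+n\sup_{l\in\Lambda,\ l>L}2^{-l}\alpha_l\le8S(n)+2S(n).
\]
As $r$ was arbitrary, $Y\prec_N10D_4\zeta$. By Corollary \ref{C:image}, $Y\in E(I)\subset I$. Finally $Y\ge2^{-l}\alpha_lQ^l$ gives $s_{2^l}(Y)\ge2^{-l}\alpha_l$, so $\alpha\in\V(I)$.
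\end{proof}

\begin{theorem}\label{T:main}
For an expectation $E$ of $B(H)$ the following are equivalent.
\begin{itemize}
\item[(i)] An ideal $I$ is am-closed if and only if $E(I)\subset I$.
\item[(ii)] Every nonzero ideal $I$ with $E(I)\subset I$ contains $\Lone$.
\item[(iii)] $\liminf_{t\to\infty}\rho_n(t)/t>0$ for some $n\in\mathbb N$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) Every nonzero am-closed ideal contains $\Lone$.

(ii) $\Rightarrow$ (iii) Let $\nu_X(u)$ be the number of singular numbers of $X$ greater than $u$. Let $J$ be the set of those $X\in\Lone$ for which there are $n,C\in\mathbb N$ with
\begin{equation}\label{e:J}
\nu_X(C/t)\le C\rho_n(t)\qquad\text{for all }t\ge t_0.
\end{equation}
Since $\nu_{X+X'}(u+u')\le\nu_X(u)+\nu_{X'}(u')$, the set $J$ is an ideal. It contains $F$.

We claim that $J$ is invariant. Let $X$ satisfy \eqref{e:J} and fix $t\ge t_0$. Write $X=X'+X''$ with $\rank X'\le C\rho_n(t)$ and $\|X''\|\le C/t$. Let $P$ be the central projection of $N$ onto the summands with $m_k\le t$. By \eqref{e:rank},
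\begin{gather*}
\rank PE(X')\le\phi_t(C\rho_n(t))\le C\rho_{n+1}(t),\\
\|PE(X'')+(1-P)E(X)\|\le\max(C,\|X\|_1)/t.
\end{gather*}
The two operators estimated here add up to $E(X)$, so $E(X)\in J$.

If (iii) fails, choose $t_n\ge t_0$ with $\rho_n(t_n)\le2^{-n}t_n$. Let $X$ be the direct sum over $n\ge1$ of the scalar matrices $n/t_n$ of size $n\rho_n(t_n)$. Then $\Tr X\le\sum_nn^22^{-n}<\infty$. Given $n_0$ and $C$, every $n>\max(n_0,C)$ satisfies
\[
\nu_X(C/t_n)\ge n\rho_n(t_n)>C\rho_{n_0}(t_n).
\]
Hence $X\in\Lone\setminus J$, and (ii) fails.

(iii) $\Rightarrow$ (i) We know that am-closed ideals are invariant. For the converse, fix $n$ as in (iii). For $l\ge0$, $t=2^l$ and $0\le j\le n$ put
\[
\ell_j(l)=\big\lfloor\log_2\min(t,\rho_j(t))\big\rfloor,
\]
with $\ell_j(l)=0$ if $t<t_0$. Then $0=\ell_0(l)\le\cdots\le\ell_n(l)\le l$. By (iii) there is an integer $B$ with $l-\ell_n(l)\le B$ for all $l$.

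We first check that if $a:=\ell_j(l)$ is less than $b:=\ell_{j+1}(l)$, then $(a,b)$ is admissible. Since $a<l$, we have $\rho_j(t)<2^{a+1}$, and so
\[
\phi_t(2^{a+1})\ge\rho_{j+1}(t)\ge2^b.
\]
Also every $m_k\le t$ satisfies $m_k\le\min(t,\rho_1(t))<2^{b+1}$. Add up orthogonal minimal projections of $N$ from the summands with $m_k\le t$, taking at most $\min(d_k,2^{a+1}m_k)$ from the $k$-th one. Stop when the trace first reaches $2^b$. It is then less than $3\cdot2^b$, so the sum satisfies \eqref{e:adm} for $(a,b)$.

Now let $I$ be invariant and let $\xi\prec\eta\in\Sigma(I)$. Put $\alpha_l=2^l\xi_{2^l}$ and $\beta_g=2^{g+1}\eta_{2^g}$. Then $\beta\in\V(I)$, and
\[
\sum_{l\le L}\alpha_l\le2\sum_{i\le2^L}\xi_i\le2\sum_{i\le2^L}\eta_i\le\sum_{g\le L}\beta_g.
\]
Starting from $0$, lay out consecutive intervals of lengths $\beta_0,\beta_1,\ldots$, and do the same with $\alpha_0,\alpha_1,\ldots$. Let $w_{g,l}$ be the length of the intersection of the $g$-th interval of the first family with the $l$-th interval of the second. Then
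\[
w_{g,l}=0\ \text{ for }g>l,\qquad\sum_gw_{g,l}=\alpha_l,\qquad\sum_lw_{g,l}\le\beta_g.
\]

We move the mass $w_{g,l}$ from $g$ towards $l$ in $n$ steps. Its position after $j$ steps is $p_j(g,l)=\max(g,\ell_j(l))$. Let
\[
\alpha^j_a=\sum\{w_{g,l}\mid p_j(g,l)=a\}.
\]
Then $\alpha^0\le\beta$, so $\alpha^0\in\V(I)$. Assume that $\alpha^j\in\V(I)$, where $j<n$. For $a<b$ set
\[
w'_{a,b}=\sum\{w_{g,l}\mid p_j(g,l)=a,\ p_{j+1}(g,l)=b\}.
\]
If this sum has a term, then $\ell_j(l)\le a<b=\ell_{j+1}(l)$ for some $l$, so $(a,b)$ is admissible. Moreover $\sum_bw'_{a,b}\le\alpha^j_a$. Lemma \ref{L:move} shows that $\langle\sum_aw'_{a,b}\rangle_b\in\V(I)$. Since $\alpha^{j+1}_b\le\alpha^j_b+\sum_aw'_{a,b}$, we get $\alpha^{j+1}\in\V(I)$.

Thus $\alpha^n\in\V(I)$. For $g\le l$ we have $l-B\le p_n(g,l)\le l$, so $\alpha$ is dominated by the sum of $\alpha^n$ and its first $B$ right shifts. Hence $\alpha\in\V(I)$, and $\xi\in\Sigma(I)$ by \eqref{e:dyadic}.
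\end{proof}

\begin{example}\label{E:examples}\rm
If infinitely many of the $m_k$ are equal, then $\rho_1(t)=\infty$ for large $t$, so $E$ detects am-closure. This covers the diagonal, and every block diagonal algebra with infinitely many blocks. If $N$ has finitely many summands, then each $\rho_n$ is bounded, so $E$ does not detect am-closure. In the remaining case we may arrange that $m_k\uparrow\infty$.
\begin{itemize}
\item[(i)] Let $\sup_kd_k/m_k<\infty$, as happens when $N$ is abelian. Then each $\rho_n(t)$ with $n\ge1$ is comparable to $\sum_{m_k\le t}d_km_k$. So $E$ detects am-closure if and only if $m_{k+1}=O(\sum_{j\le k}d_jm_j)$.
\item[(ii)] Let all $d_k=\infty$. Then $\rho_n(t)=(\sum_{m_k\le t}m_k^2)^n$. So $E$ detects am-closure if and only if $\log m_{k+1}=O(\log\sum_{j\le k}m_j^2)$.
\end{itemize}
For instance, $m_k=2^{2^k}$ gives a detecting expectation when all $d_k=\infty$, but not when all $d_k=1$. For $d_k=\infty$ and $m_k=2^{(2p)^k}$ with $p\in\mathbb N$, the least $n$ in Theorem \ref{T:main}(iii) is $p$. So the number of iterations cannot be bounded in advance.
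\end{example}

\section{A Schur-Horn theorem in type II factors}\label{S:5}

From now on $M$ is a type II factor and $E$ is an expectation onto $N\subset M$. We look for a solution of $E(z)=y$ at an extreme point of a convex set, an approach that goes back to Lyapunov type theorems (see Akemann and Anderson \cite{AA} and Dykema, Fang, Hadwin and Smith \cite{DFHS}). In its usual form it requires $E$ to have a kernel in every corner of $M$. As noted in \cite{BC}, this is not known under uniform infinite index. We use a strongly exposed point instead, and then an approximate kernel suffices.

The first lemma provides room for perturbations.

\begin{lemma}\label{L:room}
Let $w,x\in\K(M)$ be positive with $w\prec x$. Assume that $G_w<G_x$ on a compact interval $[c,d]\subset(0,\infty)$, and let $e=1_{[c,d]}(w)$. There is a $\delta>0$ such that $0\le w+h\prec x$ for all selfadjoint $h\in eMe$ with $\tau(h)=0$ and $\|h\|\le\delta$.
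\end{lemma}

\begin{proof}
Since $\tau(e)<\infty$, by continuity there is a $\delta\in(0,c)$ with $G_x-G_w\ge\delta\tau(e)$ on $[c-\delta,d+\delta]$. The operators $we$ and $we+h$ of $eMe$ have the same trace, and their spectra lie in this interval. So $w+h\ge0$, and $G_{w+h}=G_w$ outside the interval. Inside it, $G_{w+h}\le G_w+\delta\tau(e)\le G_x$.
\end{proof}

The second lemma is an operator form of the splitting of a martingale coupling into irreducible components (compare \cite{BJ}).

\begin{lemma}\label{L:support}
Let $z\in\K(M)$ be positive and let $y=E(z)$. Let $J=(u_1,u_2)$ with $0\le u_1<u_2\le\infty$. If $G_y=G_z$ at each endpoint of $J$ that lies in $(0,\infty)$, then $1_J(z)\le1_J(y)$.
\end{lemma}

\begin{proof}
Suppose that $G_y(u)=G_z(u)$ with $0<u<\infty$, and let $e$ be either $1_{(u,\infty)}(y)$ or $1_{[u,\infty)}(y)$. Then $e\in N$ has finite trace, and
\[
\tau((z-u)e)=\tau((y-u)e)=G_y(u)=\tau((z-u)_+).
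\]
That is, $\tau((z-u)_+(1-e))+\tau((z-u)_-e)=0$. Both terms are nonnegative, so both vanish. The two choices of $e$ give
\[
1_{(u,\infty)}(z)\le1_{(u,\infty)}(y),\qquad1_{[0,u)}(z)\le1_{[0,u)}(y).
\]
The first inequality also holds for $u=0$, because $E$ is faithful. The second is trivial for $u=\infty$. Apply the first at $u_1$ and the second at $u_2$.
\end{proof}

Definition \ref{D:uii} gives expectations that are small in the $2$-norm, whereas Lemma \ref{L:room} requires smallness in the operator norm. We pass from one to the other by duality. A minimax argument, for a different correction, is also used in \cite{BC}.

\begin{lemma}\label{L:kernel}
Let $N$ have uniform infinite index. Let $p\in M$ be a nonzero projection with $p\le q$ for some projection $q\in N$ of finite trace. There is a $\kappa>0$ such that, for every $\delta>0$, some selfadjoint $h\in pMp$ satisfies
\[
\|h\|\le1,\qquad\tau(h)=0,\qquad\|h\|_1\ge\kappa,\qquad\|E(h)\|\le\delta.
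\]
\end{lemma}

\begin{proof}
Passing to $qNq\subset qMq$ and rescaling the trace, assume that $q=1$ and $\tau(1)=1$. Choose partial isometries $v_1,\ldots,v_n\in M$ with $v_i^*v_i\le p$ and $\sum_iv_iv_i^*=1$. For every unitary $u$ we have $v_i^*uv_j\in pMp$ and $\sum_{i,j}\|v_i^*uv_j\|_2^2=1$. Apply this to the unitaries of Definition \ref{D:uii}, and take a real or imaginary part of a suitable $v_i^*uv_j$. We obtain selfadjoint contractions $b\in pMp$ with
\[
\|b\|_2^2\ge\gamma:=1/(2n^2)\qquad\text{and}\qquad\|E(b)\|_2\text{ arbitrarily small.}
\]
Let $0<\delta\le\gamma/4$. Choose an integer $m\ge2$ with $5/(\delta m)\le\gamma/4$, and then choose $b$ with $m^m\|E(b)\|_2\le\gamma/4$. We claim that
\begin{equation}\label{e:dual}
\|b-pap\|_1+\delta\|a\|_1\ge\gamma/2\qquad\text{for all selfadjoint }a\in N.
\end{equation}

We may assume that $\|a\|_1\le1/\delta$. For some $j$ with $0\le j<m$, the operator $a_2=a1_{(m^j,m^{j+1}]}(|a|)$ then has $\|a_2\|_1\le1/(\delta m)$. Put
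\[
a_1=a1_{[0,m^j]}(|a|),\qquad f=1_{(m^{j+1},\infty)}(|a|),\qquad p'=p\wedge(1-f),\qquad b'=p'bp'.
\]
Then $\tau(p-p')\le\tau(f)\le1/(\delta m^{j+1})$, so $\|b-b'\|_1\le2/(\delta m^{j+1})$. Hence
\begin{align*}
\tau(b'b)&\ge\gamma-2/(\delta m),\\
|\tau(b'a_1)|&\le|\tau(E(b)a_1)|+\|b-b'\|_1\|a_1\|\le m^m\|E(b)\|_2+2/(\delta m),\\
|\tau(b'a_2)|&\le1/(\delta m).
\end{align*}
Since $b'f=0$, we have $\tau(b'pap)=\tau(b'a_1)+\tau(b'a_2)$. Thus $\|b-pap\|_1\ge\tau(b'(b-pap))\ge\gamma/2$, which proves \eqref{e:dual}.

Let $h$ range over the selfadjoint unit ball of $pMp$, which is weak$^*$ compact, and let $a$ range over the selfadjoint part of $N$. The function
\[
\tau(h(b-pap))+\delta\|a\|_1=\tau(hb)-\tau(E(h)a)+\delta\|a\|_1
\]
is affine and weak$^*$ continuous in $h$, and convex and norm continuous in $a$. Its maximum over $h$ is the left side of \eqref{e:dual}. Its infimum over $a$ is $\tau(hb)$ if $\|E(h)\|\le\delta$, and $-\infty$ otherwise. By the minimax theorem \cite{Si} there is an $h_0$ in the ball with $\|E(h_0)\|\le\delta$ and $\|h_0\|_1\ge\tau(h_0b)\ge\gamma/2$.

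Finally $|\tau(h_0)|\le\min(\delta,\tau(p))$. So $h=\frac12\big(h_0-\tau(h_0)\tau(p)^{-1}p\big)$ is a contraction of trace zero with $\|h\|_1\ge\gamma/8$ and $\|E(h)\|\le\delta/\tau(p)$. As $\delta$ can be arbitrarily small, the lemma follows.
\end{proof}

\begin{theorem}\label{T:SH}
Let $N$ have uniform infinite index in the type II factor $M$. Let $x\in\K(M)$ and $y\in\K(N)$ be positive with $y\prec x$. Then there is a positive $z\in\K(M)$ with
\[
E(z)=y\qquad\text{and}\qquad\mu(z)\le\mu(x).
\]
If moreover $\tau(y)=\tau(x)$, finite or infinite, then $z$ can be chosen with $\mu(z)=\mu(x)$.
\end{theorem}

\begin{proof}
For $k\in\mathbb Z$ the projection $q_k=1_{(2^k,2^{k+1}]}(y)$ lies in $N$ and has finite trace. Let
\[
\Omega=\{z\in\K(M)\mid z\ge0,\ z\prec x,\ E(z)=y,\ zq_k=q_kz\text{ for all }k\}.
\]
This set is closed and convex, and it contains $y$. For $z\in\Omega$ and $0<u<v$ write
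\[
z=\min(z,u)+(\min(z,v)-u)_++(z-v)_+.
\]
The first and third terms have $\K$-norm at most $u$ and $G_x(v)$ respectively. The middle term lies in the ball of $L^2(M)$ of radius $(vG_x(u))^{1/2}$. This ball is weakly compact in $\K(M)$, because $L^2(M)$ is reflexive and embeds continuously. By Theorem \ref{T:Banach}, $\Omega$ is weakly compact and has a strongly exposed point $z$. We show that this $z$ is as required.

We have $G_y\le G_z\le G_x$. Consider the open sets
\[
U=\{u>0\mid G_z(u)<G_x(u)\}\ \subset\ V=\{u>0\mid G_y(u)<G_x(u)\}.
\]
We claim that $1_U(z)=0$.

Suppose not. Then $p_0=1_{[c,d]}(z)\ne0$ for some compact interval $[c,d]\subset U$. Let $J$ be the component of $V$ containing $[c,d]$. At its endpoints in $(0,\infty)$ we have $G_y=G_z=G_x$. So Lemma \ref{L:support} gives $p_0\le1_J(y)\le\sum_kq_k$. As $p_0$ commutes with every $q_k$, there is a $k$ for which $p_0q_k$ is a nonzero subprojection of $1_J(y)q_k$. The latter has finite trace. So there is a compact interval $[c',d']\subset J$ such that $e=1_{[c',d']}(y)$ satisfies $\tau((1_J(y)-e)q_k)<\tau(p_0q_k)$. It follows that
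\[
p:=p_0q_k\wedge eq_k\ne0.
\]

Let $\delta_1$ be given by Lemma \ref{L:room} for $z$ and $[c,d]$. Let $\delta_2$ be given by the same lemma for $y$ and $[c',d']$. By Lemma \ref{L:kernel}, for each $\varepsilon\in(0,1)$ there is a selfadjoint $h_\varepsilon\in pMp$ with
\[
\|h_\varepsilon\|\le\delta_1,\qquad\tau(h_\varepsilon)=0,\qquad\|h_\varepsilon\|_1\ge\kappa\delta_1,\qquad\|E(h_\varepsilon)\|\le\varepsilon\delta_2,
\]
where $\kappa$ does not depend on $\varepsilon$. Note that $h_\varepsilon\in p_0Mp_0$, and that $E(h_\varepsilon)$ lies in $eNe$ and has trace zero. Define
\[
z_\varepsilon^\pm=(1-\varepsilon)\big(z\pm h_\varepsilon\big)+\varepsilon\Big(y\mp\frac{1-\varepsilon}{\varepsilon}E(h_\varepsilon)\Big).
\]
By the choice of $\delta_1$ and $\delta_2$, this is a convex combination of two positive operators majorized by $x$. It commutes with every $q_j$, since $h_\varepsilon$ and $E(h_\varepsilon)$ lie in $q_kMq_k$. Its expectation is exactly $y$. Thus $z_\varepsilon^\pm\in\Omega$.

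As $\varepsilon\to0$, the midpoints $\frac12(z_\varepsilon^++z_\varepsilon^-)=(1-\varepsilon)z+\varepsilon y$ tend to $z$. The exposing functional therefore tends to its maximum along both $z_\varepsilon^+$ and $z_\varepsilon^-$, so both tend to $z$ in norm. However,
\[
\|z_\varepsilon^+-z_\varepsilon^-\|_\K=2(1-\varepsilon)\|h_\varepsilon-E(h_\varepsilon)\|_\K
\ge2(1-\varepsilon)\Big(\frac{\kappa\delta_1}{\max(1,\tau(p))}-\varepsilon\delta_2\Big),
\]
which does not tend to $0$. This contradiction proves the claim.

By the claim, $G_z$ is affine on each component $(u_1,u_2)$ of $U$. So $\Delta=G_x-G_z$ is convex and positive there. It tends to $0$ at $u_2$, also when $u_2=\infty$, and hence it is nonincreasing on the component. This rules out $u_1>0$, since in that case $\Delta(u_1)=0$. Thus either $U$ is empty, or $U=(0,u_2)$.

In both cases $\Delta$ is nonincreasing on $(0,\infty)$. Its right derivative is $\lambda_z-\lambda_x$, so $\lambda_z\le\lambda_x$, that is, $\mu(z)\le\mu(x)$. If $U$ is empty, then $\mu(z)=\mu(x)$. If $U$ is not empty, then $G_z$ is affine near $0$ and $\Delta(0+)>0$. In that case $\tau(y)=\tau(z)=G_z(0+)$ is finite and less than $\tau(x)$. This proves the last assertion.
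\end{proof}

\begin{remark}\rm
Let $M$ be a II$_1$ factor. When $N$ is a masa and $x$ is bounded, Theorem \ref{T:SH} is the statement conjectured in \cite{AK} and proved in \cite{Ra}. If $y\in N$ is a positive contraction and $x$ is a projection with $\tau(x)=\tau(y)$, then $y\prec x$ and the resulting $z$ is a projection. When $N$ is a subfactor, this is the main theorem of \cite{BC}.
\end{remark}

\section{Characterization of am-closed ideals in type II factors}\label{S:6}

Under uniform infinite index the image formula always holds. The only obstruction to detecting am-closure is that the traces of the projections of $N$ may have long gaps. This should be compared with Example \ref{E:examples}(i) and with Mekler's study of countable partitions \cite{Me}.

\begin{theorem}\label{T:II}
Let $N$ have uniform infinite index in the type II factor $M$. Then
\[
E(I)=I^-\cap\K(N)\qquad\text{for every ideal }I.
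\]
Furthermore, the following are equivalent.
\begin{itemize}
\item[(i)] An ideal $I$ is am-closed if and only if $E(I)\subset I$.
\item[(ii)] There is a $C\ge2$ such that every interval $[t,Ct]\subset(0,\tau(1))$ contains the trace of a projection of $N$.
\end{itemize}
In particular, (i) holds whenever $N$ has no minimal projections.
\end{theorem}

\begin{proof}
The inclusion $E(I)\subset I^-\cap\K(N)$ follows from $E(x)\prec x$, and it shows that am-closed ideals are invariant. The space $I^-\cap\K(N)$ is spanned by its positive elements, and these lie in $E(I)$ by Theorem \ref{T:SH}.

(ii) $\Rightarrow$ (i) Let $I$ be invariant, so that $I^-\cap\K(N)\subset I$, and let $w\in I^-$. For each $k\in\mathbb Z$ with $C^{k+1}<\tau(1)$, choose a projection $e_k\in N$ with $C^k\le\tau(e_k)\le C^{k+1}$. The projections $f_k=\bigvee_{j\le k}e_j$ increase with $k$, and $C^k\le\tau(f_k)\le C^{k+2}$. Put
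\[
y=\sum_k\mu_{C^{k+2}}(w)\,(f_k-f_{k-1}).
\]
Then $\mu_t(y)=\mu_{C^{k+2}}(w)\le\mu_t(w)$ for $\tau(f_{k-1})\le t<\tau(f_k)$. So $y\in I^-\cap\K(N)\subset I$. Moreover $\mu_t(y)\ge\mu_{C^{k+2}}(w)$ whenever $t<C^k$. This is true for every $k\in\mathbb Z$, since the right side vanishes if $C^{k+1}\ge\tau(1)$. Hence $\mu_{C^3t}(w)\le\mu_t(y)$ for all $t$, and $w\in I$.

(i) $\Rightarrow$ (ii) Suppose that (ii) fails. On a logarithmic scale there are then arbitrarily long intervals in $(0,\tau(1))$ containing no trace of a projection of $N$. So we can choose inductively pairwise disjoint such intervals $[a_n,b_n]$, $n\ge1$, with $b_n=64^na_n$. Put $s_n=4^na_n$ and $t_n=16^na_n$, and let
\[
I=\{w\in L^1(M)\mid\sup_nb_n\,\mu_{\varepsilon t_n}(w)<\infty\text{ for every }\varepsilon>0\}.
\]
This is an ideal, because $\mu_{2t}(w+w')\le\mu_t(w)+\mu_t(w')$. If $y\in L^1(N)$, then $\mu(y)$ is constant on each $[a_n,b_n]$, so $\mu_{a_n}(y)\le\|y\|_1/b_n$. Since $t_n/a_n\to\infty$, we get $L^1(N)\subset I$. Hence $E(I)\subset L^1(N)\subset I$.

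Now choose $x,w\in L^1(M)$ with
\[
\mu(x)=\sum_n2^{-n}s_n^{-1}1_{[0,s_n)},\qquad\mu(w)=\sum_n2^{-n}t_n^{-1}1_{[0,t_n)}.
\]
Then $w\prec x$. By disjointness, $s_j>s_n$ implies $s_j>b_n$, so $\mu_{s_n}(x)\le1/b_n$. Since $t_n/s_n\to\infty$, we get $x\in I$. But $b_n\mu_{t_n/2}(w)\ge2^n$, so $w\notin I$. Thus $I$ is invariant and not am-closed.
\end{proof}

\begin{corollary}\label{C:subfactor}
Let $N$ be an irreducible subfactor of a II$_1$ factor $M$.
\begin{itemize}
\item[(i)] If $[M:N]=\infty$, the invariant ideals are exactly the am-closed ideals.
\item[(ii)] If $[M:N]<\infty$, every ideal is invariant.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) is a case of Theorem \ref{T:II}. For (ii), let $e_N$ be the Jones projection in the basic construction \cite{Jo}, so that $E(x)e_N=e_Nxe_N$. The isomorphism $a\mapsto ae_N$ of $N$ onto $Ne_N$ divides the trace by $[M:N]$. Hence $\mu_{[M:N]t}(E(x))=\mu_t(e_Nxe_N)\le\mu_t(x)$, and ideals are dilation invariant.
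\end{proof}

The two alternatives are distinct, since the proof of Theorem \ref{T:II} with $N=\mathbb C1$ produces an ideal that is not am-closed. Thus for irreducible subfactors the second half of \eqref{e:KW} is equivalent to infinite index. Theorem \ref{T:main} treats all expectations of $B(H)$, but in type II factors we have not classified the remaining subalgebras, which have some corners of finite index.

\begin{thebibliography}{99}

\bibitem{AA} C. A. Akemann and J. Anderson, \emph{Lyapunov theorems for operator algebras}, Mem. Amer. Math. Soc. \textbf{94} (1991), no. 458.

\bibitem{AM1} M. Argerami and P. Massey, \emph{A Schur-Horn theorem in II$_1$ factors}, Indiana Univ. Math. J. \textbf{56} (2007), 2051--2059.

\bibitem{AM2} M. Argerami and P. Massey, \emph{Schur-Horn theorems in II$_\infty$-factors}, arXiv:1105.6140.

\bibitem{AK} W. Arveson and R. V. Kadison, \emph{Diagonals of self-adjoint operators}, Contemp. Math. \textbf{414} (2006), 247--263.

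\bibitem{BJ} M. Beiglb\"ock and N. Juillet, \emph{On a problem of optimal transport under marginal martingale constraints}, Ann. Probab. \textbf{44} (2016), 42--106.

\bibitem{BC} D. Bisch and J. C\'aceres, \emph{The Carpenter property for subfactors of uniform infinite index}, arXiv:2611.02006.

\bibitem{Ca} J. W. Calkin, \emph{Two-sided ideals and congruences in the ring of bounded operators in Hilbert space}, Ann. of Math. \textbf{42} (1941), 839--873.

\bibitem{Di} J. Diestel, \emph{Sequences and Series in Banach Spaces}, Springer, 1984.

\bibitem{DPS} P. G. Dodds, B. de Pagter and F. A. Sukochev, \emph{Noncommutative Integration and Operator Theory}, Birkh\"auser, 2023.

\bibitem{DFHS} K. Dykema, J. Fang, D. Hadwin and R. Smith, \emph{The carpenter and Schur-Horn problems for masas in finite factors}, Illinois J. Math. \textbf{56} (2012), 1313--1329.

\bibitem{DFWW} K. Dykema, T. Figiel, G. Weiss and M. Wodzicki, \emph{Commutator structure of operator ideals}, Adv. Math. \textbf{185} (2004), 1--79.

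\bibitem{FK} T. Fack and H. Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. \textbf{123} (1986), 269--300.

\bibitem{Jo} V. F. R. Jones, \emph{Index for subfactors}, Invent. Math. \textbf{72} (1983), 1--25.

\bibitem{KW10} V. Kaftal and G. Weiss, \emph{An infinite dimensional Schur-Horn theorem and majorization theory}, J. Funct. Anal. \textbf{259} (2010), 3115--3162.

\bibitem{KW} V. Kaftal and G. Weiss, \emph{Majorization and arithmetic mean ideals}, Indiana Univ. Math. J. \textbf{60} (2011); arXiv:1201.4826.

\bibitem{LPW} C.-K. Li, Y.-T. Poon and X. Wang, \emph{Ranks and eigenvalues of states with prescribed reduced states}, arXiv:1403.1108.

\bibitem{Li} J. Lindenstrauss, \emph{On operators which attain their norm}, Israel J. Math. \textbf{1} (1963), 139--148.

\bibitem{LW} J. Loreaux and G. Weiss, \emph{Matrix splitting and ideals in $B(H)$}, arXiv:2103.09215.

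\bibitem{Ma} P. Massey, \emph{Non-commutative Schur-Horn theorems and extended majorization for hermitian matrices}, arXiv:0712.2246.

\bibitem{Me} A. A. Mekler, \emph{Conditional expectations and interpolation of linear operators on ordered ideals between $L^1(0,1)$ and $L^\infty(0,1)$}, arXiv:1803.09796.

\bibitem{Po06} S. Popa, \emph{Strong rigidity of II$_1$ factors arising from malleable actions of $w$-rigid groups, I}, Invent. Math. \textbf{165} (2006), 369--408.

\bibitem{Po19} S. Popa, \emph{Asymptotic orthogonalization of subalgebras in II$_1$ factors}, Publ. Res. Inst. Math. Sci. \textbf{55} (2019), 795--809.

\bibitem{Ra} M. Ravichandran, \emph{The Schur-Horn theorem in von Neumann algebras}, arXiv:1209.0909.

\bibitem{Si} M. Sion, \emph{On general minimax theorems}, Pacific J. Math. \textbf{8} (1958), 171--176.

\bibitem{Tr} S. L. Troyanski, \emph{On locally uniformly convex and differentiable norms in certain non-separable Banach spaces}, Studia Math. \textbf{37} (1971), 173--180.

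\end{thebibliography}

\end{document}
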